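# A reflection proof of the Kalton–Werner theorems on M-ideals of operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalton and Werner proved, for complex scalars and $1<p,q<\infty$, that $\mathcal L(L_p[0,1])$ has no nontrivial M-ideal if $p\ne2$, and that the compact operators form the only nontrivial M-ideal in $\mathcal L(\ell_p(\ell_q^n))$. We give a short proof of both theorems from the definition of an M-ideal. It rests on splitting functions into even and odd parts, and it works for real scalars as well.

## 1. Introduction

A closed subspace $J$ of a Banach space $Z$ is an *M-ideal* if $Z^*=J^\perp\oplus_1V$ for some subspace $V$. It is *nontrivial* if $\{0\}\ne J\ne Z$. We write $\mathcal L(X)$ and $\mathcal K(X)$ for the bounded and the compact operators on $X$, and put
$$L_p=L_p[0,1],\qquad X_{p,q}=\Big(\bigoplus_{n\ge1}\ell_q^n\Big)_{\ell_p}.$$
Scalars may be real or complex.

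**Theorem A.** *If $1<p<\infty$ and $p\ne2$, then $\mathcal L(L_p)$ has no nontrivial M-ideal.*

**Theorem B.** *If $1<p,q<\infty$, then $\mathcal K(X_{p,q})$ is the only nontrivial M-ideal in $\mathcal L(X_{p,q})$.*

### Previous work

For complex scalars both theorems are due to Kalton and Werner [KW]. Earlier, Flinn [F] had treated $\ell_p$, and Cho [C] had treated $\ell_p$-sums of spaces $\ell_q^{n_i}$ of bounded dimension. Lima [L] had shown that $\mathcal K(L_p)$ is not an M-ideal for $p\ne2$. Cho and Johnson [CJ] had shown that M-ideals in $\mathcal L(X)$ are two-sided ideals when $X$ and $X^*$ are uniformly convex.

The proof in [KW] takes an almost hermitian operator $T$ in the M-ideal, supplied by the theory of M-ideals in complex Banach algebras [HWW, Theorem V.5.4]. It approximates $e^{itT}$ by isometries using Alspach's theorem [A], and identifies these by the Banach–Lamperti theorem. It then recovers $T$ by functional calculus. Theorem B also uses Pełczyński's decomposition method.

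Later results give a second route to the complex case of Theorem A. An M-ideal in $\mathcal L(L_p)$ is an ideal with an approximate identity (see Blecher and Phillips [BP]). Johnson and Schechtman [JS] proved that $\mathcal K(L_p)$ is the only nontrivial closed ideal with a left approximate identity, and Lima's theorem excludes this ideal. The proof in [JS] relies on the isomorphic theory of $L_p$, including the Kadec–Pełczyński dichotomy and Andrew's theorems on operators that preserve a copy of $L_p$.

### What is new

The new ingredient is the reflection argument of Section 3. Let $P$ and $Q$ be the projections onto the even and the odd functions. Intersecting four balls gives an operator $T=QTQ$ in the M-ideal that is not small, although $\|P+T\|\le1+\varepsilon$. Testing this inequality on one function shows that $T$ almost preserves symmetric supports.

This replaces all the machinery above. Apart from basic functional analysis and measure theory, we use only two classical facts:

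- $L_p$ and $X_{p,q}$ are uniformly convex for $1<p,q<\infty$ [Cl, D].
- By Khintchine's inequality, $\ell_2^n$ embeds in $\ell_p^{2^n}$ with constants independent of $n$. This is needed only for $q=2$ in Theorem B.

The argument also proves the real case of both theorems, which [KW] does not cover and which I have not seen stated elsewhere.

## 2. Two lemmas on M-ideals

The first lemma is the ball intersection property of Alfsen and Effros [AE]. We include the standard proof.

**Lemma 1.** *Let $J$ be an M-ideal in $Z$. Suppose that $z,c_1,\dots,c_n\in Z$ satisfy $\|c_i-z\|\le1$ and $\operatorname{dist}(c_i,J)\le1$ for all $i$. Then for every $\varepsilon>0$ there is $h\in J$ with $\|c_i-h\|\le1+\varepsilon$ for all $i$.*

*Proof.* Give $Z^n$ the maximum norm. By the Hahn–Banach theorem, the distance from $(c_i)$ to $\{(h,\dots,h):h\in J\}$ is the supremum of $|\sum\varphi_i(c_i)|$ over functionals with $\sum\|\varphi_i\|\le1$ and $\sum\varphi_i\in J^\perp$. Write $\varphi_i=\alpha_i+\beta_i$ with $\alpha_i\in J^\perp$ and $\beta_i\in V$. Then $\sum\beta_i=0$, so
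$$\Big|\sum\varphi_i(c_i)\Big|=\Big|\sum\alpha_i(c_i)+\sum\beta_i(c_i-z)\Big|\le\sum(\|\alpha_i\|+\|\beta_i\|)\le1.\qquad\square$$

We use uniform convexity in the following form: for each $\delta>0$ there is $\varepsilon>0$ such that
$$\|a\|\ge1-\varepsilon\ \text{ and }\ \|a\pm b\|\le1+\varepsilon\quad\Longrightarrow\quad\|b\|\le\delta.\tag{1}$$

Part (b) of the next lemma is the theorem of Cho and Johnson mentioned above. Part (c) is close to the argument of [KW, Proposition 3.4].

**Lemma 2.** *Let $X$ and $X^*$ be uniformly convex, and let $J$ be an M-ideal in $\mathcal L(X)$.*

*(a) If $A\in J$, $T\in\mathcal L(X)$ and $\|Tx\|\le C\|Ax\|$ for some $C$ and all $x$, then $T\in J$.*

*(b) $J$ is a two-sided ideal. In particular, if $J\neq\{0\}$, it contains all finite-rank operators.*

*(c) If some $S\in J$ is bounded below on a subspace isomorphic to $X$, then $J=\mathcal L(X)$.*

*Proof.* (a) Suppose $T\notin J$. After rescaling, $\operatorname{dist}(T,J)=1$ and $\|A\|\le1$. Let $t>0$. Lemma 1, with $z=T$ and centres $T\pm A$, gives $U_t\in T+J$ with $\|U_t\pm A\|\le1+t^2$. In particular $\|U_t\|\le1+t^2$.

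The operator $U_t+tT$ lies in $(1+t)T+J$, so its norm is at least $1+t$. Hence there is a unit vector $x_t$ with
$$\|U_tx_t\|+t\|Tx_t\|\ge1+t-t^2.$$
It follows that $\|Tx_t\|\ge1-2t$, and that $\|U_tx_t\|\to1$ as $t\to0$. By (1), $Ax_t\to0$. This contradicts $\|Tx_t\|\le C\|Ax_t\|$.

(b) By (a), $J$ is a left ideal. Since $X$ is reflexive, $T\mapsto T^*$ is a linear isometry of $\mathcal L(X)$ onto $\mathcal L(X^*)$. The image of $J$ is an M-ideal, hence a left ideal, so $J$ is also a right ideal.

(c) Let $W$ be an isomorphism of $X$ onto that subspace. Then $A=SW\in J$ is bounded below on $X$, so (a) applies to every $T$. $\square$

## 3. Even and odd functions

Reflect $[0,1]$ by $t\mapsto1-t$, and reflect $\{1,\dots,n\}$ by $l\mapsto n+1-l$. Composition with the reflection is an isometry $R$ of $L_r$ or $\ell_r^n$. Acting in each block $\ell_q^n$, it also gives an isometry $R$ of $X_{p,q}$. In every case
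$$P=\tfrac12(I+R),\qquad Q=\tfrac12(I-R)$$
are contractive projections. We call the vectors in their ranges *even* and *odd*, respectively.

A measurable set $E$ is *symmetric* if it is invariant under the reflection. Multiplication by its indicator $\chi_E$ then commutes with $P$ and $Q$. On $[0,1]$ or $\{1,\dots,n\}$, let $s$ be the odd function equal to $1$ to the left of the midpoint.

**Lemma 3.** *Let $X$ be $L_p$ or $X_{p,q}$, where $1<p,q<\infty$, and let $J$ be an M-ideal in $\mathcal L(X)$. Let $A\in J$ with $\|A\|\le1$, and let $\varepsilon>0$. Then there is $T\in J$ such that*
$$T=QTQ,\qquad\|P+T\|\le1+\varepsilon,\tag{2}$$
*and $\|Tu-u\|\le\frac18$ for every odd $u$ with $\|u\|=\|Au\|=1$.*

*Proof.* Decrease $\varepsilon$ so that (1) holds with $\delta=\frac18$. The four operators
$$P,\quad-P,\quad Q+A,\quad Q-A$$
are within distance $1$ of $Q$, because $P-Q=R$ and $P+Q=I$. They are also within distance $1$ of the elements $0,0,A,-A$ of $J$, respectively. Lemma 1 gives $H\in J$ with
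$$\|P\pm H\|\le1+\varepsilon,\qquad\|A\pm(Q-H)\|\le1+\varepsilon.$$
Put $T=QHQ$, which lies in $J$ by Lemma 2(b). Since $RP=PR=P$, we have
$$4(P+T)=(P+H)+R(P-H)+(P-H)R+R(P+H)R,$$
and (2) follows. For $u$ as in the statement, $\|Au\pm(u-Hu)\|\le1+\varepsilon$. So (1) gives $\|u-Tu\|=\|Q(u-Hu)\|\le\frac18$. $\square$

**Lemma 4.** *For $1<r<\infty$, $r\ne2$, there is $\varepsilon=\varepsilon(r)>0$ with the following property. If an operator $T$ on $L_r$ or $\ell_r^n$ satisfies (2), then for every finite partition $E_1,\dots,E_m$ into symmetric sets,*
$$\Big\|T-\sum_i\chi_{E_i}T\chi_{E_i}\Big\|\le\frac18.$$

*Proof.* Taking adjoints preserves both the hypothesis and the conclusion, so we may assume $r>2$. Choose $N\ge1$ with $4N^{2-r}\le32^{-r}$, and define $\varepsilon$ by $(1+\varepsilon)^r=1+\frac1{2N^2}$.

Let $E$ be symmetric and let $\|f\|\le1$. Put
$$u=\chi_EQf,\qquad v=\chi_{E^c}Tu=\chi_{E^c}T\chi_Ef,\qquad w=Nsv.$$
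Then $u$ and $v$ are odd and $w$ is even, so $(P+T)(w+u)=w+Tu$. Multiplying this function by $\chi_{E^c}$ gives $w+v$. Since $w$ and $u$ have disjoint supports, (2) yields
$$\|w+v\|^r\le(1+\varepsilon)^r\big(N^r\|v\|^r+1\big)\le\big(N^r+\tfrac12N^{r-2}\big)\|v\|^r+2.$$
On the other hand, $w+v=(Ns+1)v$ and $|v|$ is even. By convexity of $t^{r/2}$,
$$\|w+v\|^r=\frac{(N+1)^r+(N-1)^r}{2}\|v\|^r\ge(N^2+1)^{r/2}\|v\|^r\ge(N^r+N^{r-2})\|v\|^r.$$
Comparing the two estimates gives $\|v\|^r\le4N^{2-r}$. Thus
$$\|\chi_{E^c}T\chi_E\|\le\tfrac1{32}\quad\text{for every symmetric }E.$$

Now average $\chi_{E^c}T\chi_E$ over the $2^m$ unions $E$ of sets of the partition. The average is
$$\frac14\sum_{i\ne j}\chi_{E_i}T\chi_{E_j}=\frac14\Big(T-\sum_i\chi_{E_i}T\chi_{E_i}\Big),$$
and its norm is at most $\frac1{32}$. $\square$

The last step is the standard decoupling identity. The general principle that an almost band preserving operator on an order continuous lattice is close to a band preserving one appears in Oikhberg and Tradacete [OT]. We do not use their theorem.

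## 4. Proof of Theorem A

Let $J\ne\{0\}$ be an M-ideal in $\mathcal L(L_p)$. It contains the rank-one contraction $Af=(\int fs)\,s$, which fixes the odd unit vector $s$. Lemma 3, with $\varepsilon=\varepsilon(p)$, gives $T\in J$ satisfying (2) and $\|Ts-s\|\le\frac18$.

Let $D_n=\sum_E\chi_ET\chi_E$, where $E$ runs over the unions of a dyadic interval of length $2^{-n}$ with its reflection. By Lemma 4, $\|T-D_n\|\le\frac18$. The odd functions $D_ns$ therefore lie within $\frac14$ of $s$. A subsequence converges weakly to an odd function $g$ with $\|g-s\|\le\frac14$. Since $|s|=1$ a.e., the symmetric set $G=\{|g|>\frac12\}$ has positive measure.

If $f$ is an even dyadic step function, then $D_n(fs)=f\cdot D_ns$ for all large $n$. Passing to the weak limit gives
$$\|T(fs)-fg\|\le\tfrac18\|f\|.$$
By density and Fatou's lemma, this holds for every even $f\in L_p$. If $f$ is also supported in $G$, then
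$$\|T(fs)\|\ge\big(\tfrac12-\tfrac18\big)\|f\|=\tfrac38\|fs\|.$$
So $T$ is bounded below on the odd functions supported in $G$. This space is isometric to $L_p(G\cap[0,\frac12])$, and hence to $L_p$. By Lemma 2(c), $J=\mathcal L(L_p)$. $\square$

## 5. Proof of Theorem B

Let $X=X_{p,q}$, and let $\pi_m$ be the projection onto the first $m$ blocks. Both $\pi_m$ and $\pi_m^*$ converge strongly to the identity.

We keep two ideas from [KW]: the use of the formal identity into $\ell_p$, and the passage to a subsequence of blocks. The latter is a standard gliding hump argument.

**Lemma 5.** *Let $F_1,F_2,\dots$ be subspaces of $X$ supported on successive disjoint finite intervals of blocks. Let $T\in\mathcal L(X)$ and $c>0$ satisfy $\|Tx\|\ge c\|x\|$ on every $F_k$. Then $T$ is bounded below on the closed span of some subsequence of $(F_k)$.*

*Proof.* For fixed $m$, we have $\|\pi_mT|_{F_k}\|\to0$ as $k\to\infty$, because $\pi_mT$ has finite rank and bounded sequences $x_k\in F_k$ are weakly null. For fixed $k$, we have $\|(I-\pi_m)T|_{F_k}\|\to0$ as $m\to\infty$. After passing to a subsequence, we can therefore choose $m_1<m_2<\cdots$ such that the projections $\rho_k=\pi_{m_{k+1}}-\pi_{m_k}$ satisfy
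$$\|(I-\rho_k)T|_{F_k}\|\le2^{-k-2}c.$$
Let $x=\sum x_k$ be a finite sum with $x_k\in F_k$. The vectors $\rho_kTx_k$ occupy disjoint sets of blocks and have norms at least $\frac34c\|x_k\|$. Hence
$$\|Tx\|\ge\tfrac34c\|x\|-\sum_k2^{-k-2}c\|x_k\|\ge\tfrac12c\|x\|.\qquad\square$$

### Uniqueness

A nonzero M-ideal $J$ contains the finite-rank operators, and hence their closure $\mathcal K(X)$. Suppose that $J$ also contains a noncompact operator $S$. We show that $J=\mathcal L(X)$. Taking adjoints replaces $p$ and $q$ by their conjugate exponents, so we may assume $q\le p$. Fix a subspace $Y\subset X$ isometric to $\ell_p$, for example the span of one unit vector from each block.

*Step 1: $J$ contains every operator $A$ with range in $Y$.* For all $m$ we have $\|S(I-\pi_m)\|\ge\operatorname{dist}(S,\mathcal K(X))>0$. So there are unit vectors $x_k$, supported on successive disjoint finite intervals of blocks, with $\inf\|Sx_k\|>0$. By Lemma 5, $S$ is bounded below on a subspace isometric to $\ell_p$. Let $W$ be an isometry of $Y$ onto that subspace. Then $SWA\in J$ and $\|Ax\|\le C\|SWAx\|$ for some $C$. Lemma 2(a) gives $A\in J$.

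*Step 2: the case $q=2$.* Khintchine's inequality, applied in each block, gives an isomorphic embedding of $X$ into $Y$. It belongs to $J$ by Step 1, and Lemma 2(c) applies.

*Step 3: the case $q\ne2$.* Let $e_{n,l}$ be the unit vector basis of the $n$th block, and let $O_n$ be the space of odd vectors in that block. The vectors
$$u_{n,l}=2^{-1/q}(e_{n,l}-e_{n,n+1-l}),\qquad1\le l\le n/2,$$
form a basis of $O_n$ that identifies it isometrically with $\ell_q^{\lfloor n/2\rfloor}$.

Let $Ax\in Y\cong\ell_p$ be the sequence of all coefficients of $Qx$ with respect to the $u_{n,l}$. Since $q\le p$, we have $\|A\|\le1$. Also $\|Au_{n,l}\|=1$, and $A\in J$ by Step 1. Lemma 3, with $\varepsilon=\varepsilon(q)$, gives $T\in J$ satisfying (2) and
$$\|Tu_{n,l}-u_{n,l}\|\le\tfrac18\quad\text{for all }n,l.\tag{3}$$

The compression $T_n$ of $T$ to the $n$th block also satisfies (2). Put $D_n=\sum_E\chi_ET_n\chi_E$, where $E$ runs over the orbits $\{l,n+1-l\}$ of the reflection. By Lemma 4, $\|T_n-D_n\|\le\frac18$.

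The vector $D_nu_{n,l}$ is odd and supported in $\{l,n+1-l\}$, so it equals $d_{n,l}u_{n,l}$ for a scalar $d_{n,l}$. By (3), $|d_{n,l}-1|\le\frac18$. Hence, for every $u\in O_n$,
$$\|Tu\|\ge\|T_nu\|\ge\|D_nu\|-\tfrac18\|u\|\ge\tfrac34\|u\|.$$
By Lemma 5, $T$ is bounded below on $(\bigoplus_kO_{n_k})_{\ell_p}$ for some $n_1<n_2<\cdots$. This space contains an isometric copy of $X$, because $O_{n_{2k}}$ contains $\ell_q^k$. Lemma 2(c) gives $J=\mathcal L(X)$.

### Existence

It is known that $\mathcal K(X)$ is an M-ideal in $\mathcal L(X)$ (see [L]). For completeness we give a proof. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and for $\varphi\in\mathcal L(X)^*$ put
$$(\Lambda\varphi)(T)=\lim_{m\to\mathcal U}\varphi\big((I-\pi_m)T\big).$$
Then $\Lambda\varphi$ vanishes on $\mathcal K(X)$, and $\Lambda\varphi=\varphi$ if $\varphi$ does. So $\Lambda$ is a projection onto $\mathcal K(X)^\perp$.

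If $S,T$ are contractions and $k\le n\le m$, then
$$\pi_kS\pi_n+(I-\pi_m)T(I-\pi_n)$$
is a contraction, since its two summands use disjoint sets of blocks in both domain and range. Apply $\varphi$, and let $m\to\mathcal U$, then $n\to\infty$, then $k\to\mathcal U$. Since $(\Lambda\varphi)(T\pi_n)=0$, and $\pi_kS\pi_n\to\pi_kS$ in norm as $n\to\infty$, we obtain
$$|(\varphi-\Lambda\varphi)(S)+(\Lambda\varphi)(T)|\le\|\varphi\|.$$
Taking the supremum over $S$ and $T$ gives $\|\varphi-\Lambda\varphi\|+\|\Lambda\varphi\|\le\|\varphi\|$. Therefore $\mathcal L(X)^*=\mathcal K(X)^\perp\oplus_1\ker\Lambda$. $\square$
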